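\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hl}{hl}

\begin{document}
\title[Quantum Littlewood--Richardson coefficients]{Quantum Littlewood--Richardson
coefficients and free multiplicative convolution on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Young diagrams $\lambda$ and $\mu$ index Schubert classes of
the Grassmannian of $N$-planes in $\C^L$, and let $\nu$ be a random term of
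their quantum product, weighted by quantum dimension. We show that, with high
probability, the boundary of $\nu$ stays within $O(\log^2L)$ boxes of a curve
determined by a free multiplicative convolution on the unit circle. The implied
constant is absolute, and nothing is assumed about $N$, $\lambda$, or $\mu$.
Estimates of the same precision follow for the limit shapes found by Biane and
by Bufetov and Gorin for products of representations of symmetric and unitary
groups.
\end{abstract}

\maketitle

\section{Introduction}

Free convolutions predict the typical irreducible component of a product of
large representations. Biane discovered this for tensor products of
representations of unitary groups \cite{bi95} and for outer products of
representations of symmetric groups \cite{bi98}. Bufetov and Gorin \cite{bg15}
found the limit shape for $U(N)$ when the highest weights are of order $N$, and
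other regimes were treated in \cite{cns}. The Gaussian fluctuations of
polynomial observables are known \cite{sn,bg18}, as is the edge behavior of
tensor products with many factors \cite{ahn}. For two factors, these results
impose growth conditions on the diagrams and describe only global observables.
The corresponding problem for random matrices is better understood. Bao,
Erd\H{o}s, and Schnelli \cite{bes17,bes20} located the eigenvalues of $A+UBU^*$
almost to within their spacing, under regularity assumptions on the spectra of
$A$ and $B$. We know of no comparable estimate for Littlewood--Richardson
coefficients.

The Littlewood--Richardson rule has a multiplicative counterpart, the quantum
Schubert calculus of the Grassmannian of $N$-planes in $\C^L$. It determines
which spectra can occur for a product of two unitary matrices \cite{aw,bel}, and
random walks built from it were studied in \cite{glt}. The typical spectrum of a
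product of large unitary matrices is given by free multiplicative convolution on
the unit circle \cite{voi}, whose regularity was established by Belinschi,
Bercovici, and Ho \cite{bbh}. To our knowledge, the typical term of a quantum
product of two general classes has not been identified, even at the level of a
law of large numbers. We prove in Theorem \ref{thm:main} that it is given by the
same convolution, with an error of $O(\log^2L)$ boxes along the whole boundary
of the diagram. The estimate holds for every pair of Schubert classes, with an
absolute constant. Since one box is the resolution of the problem, it is optimal
up to the logarithms.

We control a counting function through moments of a characteristic polynomial,
a familiar device in random matrix theory (see, for instance, \cite{cflw}). Here
the second moment reduces to a convolution of polynomials due to Suffridge
\cite{suf}, and transposition of diagrams supplies the matching lower bound. The
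main step is a bound for the Suffridge convolution by its value at the saddle
point given by the subordination functions. This bound does not require the
saddle point to be nondegenerate, which is why no regularity assumption appears.

Section \ref{sec:subord} connects diagrams with analytic subordination, Section
\ref{sec:saddle} contains the saddle point estimate, and the main theorem is
proved in Section \ref{sec:main}. In Section \ref{sec:appl} we deduce that the
limit shapes of \cite{bi98,bg15} are accurate to within the square of a
logarithm, for all pairs of partitions.

\section{Analytic subordination for Young diagrams in a rectangle}\label{sec:subord}

We begin with the combinatorial objects. Fix integers $1\le N<L$ and set
\[
q=e^{i\pi/L},\qquad \xi=q^N,\qquad r=1-\frac1L,\qquad
[k]=\frac{\sin(\pi k/L)}{\sin(\pi/L)}.
\]
We write $\D$ for the open unit disk and $\T$ for its boundary. The letter $C$
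denotes absolute constants that may change from line to line.

A \emph{diagram} is a partition $\lambda$ with at most $N$ rows and at most
$L-N$ columns. We encode it by the points
\[
x_{\lambda,j}=q^{2\lambda_j+N+1-2j},\qquad j=1,\dots,N,
\]
which are distinct solutions of $x^L=(-1)^{N+1}$. The other $L-N$ solutions are
the numbers $-\overline{x_{\lambda',j}}$, where $\lambda'$ is the transpose of
$\lambda$. Here and below, objects attached to $\lambda'$ are formed with $L-N$
in place of $N$.

The \emph{quantum Littlewood--Richardson coefficients}
$\mathcal N_{\lambda\mu}^\nu$ are the structure constants, in the Schubert basis,
of the small quantum cohomology ring of the Grassmannian, with the quantum
parameter set equal to $1$. They count rational curves of degree
$(|\lambda|+|\mu|-|\nu|)/L$ meeting three Schubert varieties and, after
relabeling, they are the fusion coefficients of $SU(N)$ at level $L-N$. We use
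the following facts (see \cite{ber,rie,ks}). These coefficients are nonnegative,
they vanish unless the degree is an integer, they are unchanged when all three
diagrams are transposed, and they are characterized by the identities
\begin{equation}\label{eq:verlinde}
s_\lambda(x_\sigma)s_\mu(x_\sigma)=\sum_\nu\mathcal N_{\lambda\mu}^\nu s_\nu(x_\sigma)
\quad\text{for every diagram }\sigma,
\end{equation}
where $s_\lambda$ is the Schur polynomial. In particular, they are the ordinary
Littlewood--Richardson coefficients when $\lambda_1+\mu_1\le L-N$.

In terms of contents and hook lengths, the \emph{quantum dimension} of $\lambda$ is
\begin{equation}\label{eq:hook}
d_\lambda=s_\lambda(x_\emptyset)=\prod_{\square\in\lambda}
\frac{[N+\ct(\square)]}{[\hl(\square)]}=d_{\lambda'}>0.
\end{equation}
By \eqref{eq:verlinde} with $\sigma=\emptyset$, the formula
\begin{equation}\label{eq:law}
\PP(\nu)=\frac{\mathcal N_{\lambda\mu}^\nu\,d_\nu}{d_\lambda d_\mu}
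\end{equation}
defines a random diagram $\nu$. Its transpose has the law \eqref{eq:law}
associated with $\lambda'$ and $\mu'$. We record a standard consequence of
\eqref{eq:verlinde}.

\begin{lem}\label{lem:product}
For every diagram $\sigma$, we have
$\E s_\sigma(x_\nu)=s_\sigma(x_\lambda)s_\sigma(x_\mu)/d_\sigma$.
\end{lem}

\begin{proof}
Set $t_j=(N+1)/2-j$ and
$S_{\lambda\sigma}=\det\big(e^{2\pi i(\lambda_j+t_j)(\sigma_k+t_k)/L}\big)_{j,k}$.
Then $S_{\lambda\sigma}=S_{\sigma\lambda}$ and
$s_\lambda(x_\sigma)=S_{\lambda\sigma}/S_{\emptyset\sigma}$, so
$s_\lambda(x_\sigma)/d_\lambda=s_\sigma(x_\lambda)/d_\sigma$. Now divide
\eqref{eq:verlinde} by $d_\lambda d_\mu$.
\end{proof}

We turn to the continuous objects. Let $m$ be arclength measure on $\T$,
normalized so that $m(\T)=L$. A \emph{density} is a measurable function
$\rho\colon\T\to[0,1]$ with $\int\rho\,dm=N$. Its \emph{profile} is
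\[
Y_\rho(x)=N+\int_{-N}^x\big(1-2\rho(\xi e^{2\pi is/L})\big)\,ds,
\qquad -N\le x\le L-N,
\]
extended by $Y_\rho(x)=|x|$ to the rest of $\mathbb R$. We also set
\[
\Phi_\rho(z)=\int\log(1-zx)\rho(x)\,dm(x),\qquad T_\rho(z)=z\Phi_\rho'(z),
\]
for $z\in\overline\D$ and $z\in\D$, respectively, and
\[
f_\rho(z)=\int\log|1-zx|\,\rho(x)\,dm(x),\qquad z\in\C.
\]
A diagram $\lambda$ determines the density $\rho_\lambda$, the indicator function
of the union of the arcs of $m$-length $1$ centered at the points
$x_{\lambda,j}$. We abbreviate the subscript $\rho_\lambda$ to $\lambda$. The
graph of $Y_\lambda$ is the boundary of $\lambda$, drawn in the Russian
convention with boxes of diagonal $2$.

The function $(N-2\Re T_\rho(\bar z))/L$ is the Poisson integral of $\rho$. Hence
$\rho\mapsto T_\rho$ is a bijection from the densities onto the analytic maps of
$\D$ into the strip
\[
\mathcal S=\{T\in\C:(N-L)/2<\Re T<N/2\}
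\]
that vanish at $0$. The density $\rho_\emptyset$ is the indicator of the arc
$J=\{x\in\T:|\arg x|<\pi N/L\}$, and
\[
T_\emptyset(z)=\frac{L}{2\pi i}\log\frac{1-\xi z}{1-\bar\xi z}
\]
maps $\D$ conformally onto $\mathcal S$. Its real part equals $(N-L)/2$ on $J$ and
$N/2$ on $\T\setminus\overline J$. Thus
\[
\eta_\rho=T_\emptyset^{-1}\circ T_\rho
\]
runs through all analytic self-maps of $\D$ that fix $0$. These are also the
functions $\eta_\kappa$ attached to probability measures $\kappa$ on $\T$ by
\[
\frac1{1-\eta_\kappa(z)}=\int\frac{d\kappa(x)}{1-zx}.
\]
We define the \emph{transition measure} $\kappa_\rho$ by
$\eta_{\kappa_\rho}(z)=\xi\,\eta_\rho(\bar\xi z)$. For a diagram, a partial
fraction expansion gives
\[
\kappa_\lambda=\frac1{[N]}\sum_{j=1}^N\bigg(\prod_{k\ne j}
\frac{[\lambda_j-\lambda_k+k-j+1]}{[\lambda_j-\lambda_k+k-j]}\bigg)
\delta_{q^{2(\lambda_j-j+1)}},
\]
so this is a circular version of Kerov's transition measure \cite{ker}. Free
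multiplicative convolution now induces an operation $\circledast$ on densities:
\begin{equation}\label{eq:conv}
\kappa_{\rho_1\circledast\rho_2}=\kappa_{\rho_1}\boxtimes\kappa_{\rho_2}.
\end{equation}
This operation depends only on the ratio $N/L$. We compute it by means of the
subordination theorem of \cite{bi-mz} and \cite[Theorem 3.2]{bb07}; see also
\cite[Theorem 2.2]{bbh}.

\begin{thm}\label{thm:subord}
Let $\kappa_1,\kappa_2$ be probability measures on $\T$. Set
$\eta_j=\eta_{\kappa_j}$, $h_j(z)=\eta_j(z)/z$, and
$\eta=\eta_{\kappa_1\boxtimes\kappa_2}$. There are unique analytic maps
$\omega_1,\omega_2\colon\D\to\D$ such that
\[
\omega_1(z)=zh_2(\omega_2(z)),\qquad \omega_2(z)=zh_1(\omega_1(z)).
\]
They satisfy $|\omega_j(z)|\le|z|$ and
$\eta(z)=\eta_1(\omega_1(z))=\eta_2(\omega_2(z))=\omega_1(z)\omega_2(z)/z$.
\end{thm}

These relations are preserved when $\eta,\eta_j,\omega_j$ are all conjugated by
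one rotation, or by the reflection $z\mapsto-\bar z$. We therefore use them with
$\eta_j=\eta_{\rho_j}$ and $\eta=\eta_{\rho_1\circledast\rho_2}$. Given a density
$\rho$, set $\tilde\rho(x)=1-\rho(-\bar x)$. This is a density with $L-N$ in
place of $N$, and
\begin{equation}\label{eq:transpose}
\tilde\rho_\lambda=\rho_{\lambda'},\qquad
\Phi_{\tilde\rho}(z)=-\overline{\Phi_\rho(-\bar z)}.
\end{equation}

\begin{lem}\label{lem:critical}
Let $\rho=\rho_1\circledast\rho_2$.
\begin{enumerate}
\item For $0<|z|<1$, the pair $(\omega_1(z),\omega_2(z))$ is a critical point of
\[
(u,v)\mapsto\Phi_{\rho_1}(u)+\Phi_{\rho_2}(v)-\Phi_\emptyset(uv/z),
\]
and the critical value is $\Phi_\rho(z)$.
\item We have $\tilde\rho=\tilde\rho_1\circledast\tilde\rho_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity $T_{\rho_1}=T_\emptyset\circ\eta_1$ reads
$\Phi_{\rho_1}'=(\Phi_\emptyset'\circ\eta_1)h_1$. Hence
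$\Phi_{\rho_1}'(\omega_1)=\Phi_\emptyset'(\eta(z))\omega_2/z$, so the derivative
in $u$ vanishes. The same argument applies to $v$. As a function of $z$, the
critical value therefore has derivative
$\Phi_\emptyset'(\eta(z))\eta(z)/z=\Phi_\rho'(z)$, and it tends to $0$ as
$z\to0$. This proves (1). By \eqref{eq:transpose}, we have
$\eta_{\tilde\rho}(z)=-\overline{\eta_\rho(-\bar z)}$ for every density, and (2)
follows from the reflection invariance noted above.
\end{proof}

The last lemma of this section compares the potential $f_\lambda$ with the
polynomial
\[
E_\lambda(z)=\prod_{j=1}^N(1-zx_{\lambda,j})=\sum_{j=0}^Ne_j(x_\lambda)(-z)^j.
\]

\begin{lem}\label{lem:elementary}
Let $\rho\colon\T\to[0,1]$ be measurable, with arbitrary integral.
\begin{enumerate}
\item If $z,z'\in\overline\D$ and $|z-z'|\le10/L$, then
$|\Phi_\rho(z)-\Phi_\rho(z')|\le C\log L$.
\item Suppose that $\rho$ is the indicator of a union of disjoint open arcs of
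$m$-length $1$ with centers $x_j$. Let $Z$ be the zero set of
$E(z)=\prod_j(1-zx_j)$. Then
\[
L^{-C}\dist(z,Z)\le|E(z)|e^{-f_\rho(z)}\le L^C,\qquad z\in\overline\D.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:derivative}
|\Phi_\rho'(z)|\le\int\frac{dm(x)}{|1-zx|}\le CL\log\frac2{1-|z|}.
\end{equation}
Integration along the segments joining $z$, $rz$, $rz'$, and $z'$ proves (1).

The total variation of $\log|1-rzx|$ as $x$ runs over $\T$ is at most $C\log L$,
by \eqref{eq:derivative}. Thus $\log|E(rz)|$ differs from $f_\rho(rz)$, and hence
from $f_\rho(z)$, by at most $C\log L$. It remains to compare $E(z)$ with
$E(rz)$. The inequality $|1-rzx|^2\ge r|1-zx|^2$ gives $|E(z)|\le C|E(rz)|$. In
the other direction, order the points $x_j$ so that $|1-zx_j|$ increases. Then
$|1-zx_j|\ge j/(CL)$ for $j\ge2$, so $|1-rzx_j|\le(1+C/j)|1-zx_j|$ for these $j$.
Consequently $|E(rz)|\dist(z,Z)\le L^C|E(z)|$.
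\end{proof}

\section{A saddle point estimate for the Suffridge convolution}\label{sec:saddle}

In this section we assume that $N\ge10$ and $L-N\ge10$. Set $n=N+1$ and
\[
b_j=\frac{[n][n-1]\cdots[n-j+1]}{[1][2]\cdots[j]}>0,\qquad0\le j\le n.
\]
The \emph{Suffridge convolution} \cite{suf} of two polynomials of degree at most
$n$ is
\[
\Big(\sum_j\alpha_j(-z)^j\Big)*\Big(\sum_j\beta_j(-z)^j\Big)
=\sum_{j=0}^n\frac{\alpha_j\beta_j}{b_j}(-z)^j.
\]
As $L\to\infty$, it becomes the finite free multiplicative convolution of
\cite{mss}. We estimate it by writing it as a double integral and slicing that
integral along holomorphic disks through the saddle point. In each disk, a
descending path is provided by the following lemma. Arguments of this kind are
common in the steepest descent analysis of tilings (see, for instance,
\cite{pet}).

\begin{lem}\label{lem:path}
Let $U$ be continuous on $\overline\D$ and harmonic in $\D$, with
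$\nabla U(0)=0$. Suppose that four points divide $\T$ into consecutive open arcs
$F,A,F',A'$, and that the outward radial derivative of $U$ exists and is negative
on $F\cup F'$ and positive on $A\cup A'$. Then $0$ can be joined to $\overline F$
by a path in $\overline\D$ on which $U\le U(0)$.
\end{lem}

\begin{proof}
We may assume that $U(0)=0$. Since $U$ is not constant and $0$ is a critical
point, there are short segments $I_1,I_2,I_3,I_4$ issuing from $0$, in this cyclic
order, such that $U<0$ on $I_1,I_3$ and $U>0$ on $I_2,I_4$, except at $0$. Let
$V_j$ be the component of $\{w\in\overline\D:U(w)\ne0\}$ that contains
$I_j\setminus\{0\}$. The sets $V_1,V_3$ contain local minima of $U$, and $V_2,V_4$
contain local maxima. By the maximum principle and the sign of the radial
derivative, local minima lie in $\overline F\cup\overline{F'}$ and local maxima lie
in $\overline A\cup\overline{A'}$. The lemma follows if $V_1$ or $V_3$ meets
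$\overline F$.

Suppose that neither does. For $j=1,3$, extend $I_j$ within $V_j$ to a path that
ends at a point $w_j\in\overline{F'}$ and otherwise stays in $\D$. These two paths,
together with the subarc of $\overline{F'}$ between $w_1$ and $w_3$, form a closed
curve $\Sigma$. Near $0$ this curve consists of $I_1\cup I_3$, so its winding
numbers about points of $I_2$ and of $I_4$ close to $0$ differ by one.

On the other hand, for $j=2,4$, such a point of $I_j$ can be joined within $V_j$
to a point $w_j\in\overline A\cup\overline{A'}$, by a path that otherwise stays in
$\D$. This path avoids $\Sigma$, because $U\le0$ on $\Sigma\cap\D$, and $\Sigma$ can
meet $\overline A\cup\overline{A'}$ only at $w_1$ and $w_3$. Continuing it radially
to infinity, we see that both winding numbers are zero, a contradiction.
\end{proof}

\begin{prop}\label{prop:saddle}
Let $\lambda,\mu$ be diagrams and $\rho=\rho_\lambda\circledast\rho_\mu$. If
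$p_1\in\{E_\lambda,-zE_\lambda\}$ and $p_2\in\{E_\mu,-zE_\mu\}$, then
\[
|(p_1*p_2)(z)|\le L^C\max\{1,|z|\}\,e^{f_\rho(z)},\qquad z\in\C.
\]
\end{prop}

\begin{proof}
The function $f_\rho$ is continuous on $\C$ and harmonic off $\T$, and
$f_\rho(z)-N\log|z|$ is bounded near infinity. By the maximum principle, applied
inside and outside $\T$, it suffices to treat $|z|=1$. Fix such a point $z$.

\emph{Step 1: an integral formula.} Set
\[
Q(y)=\prod_{j=0}^{n+1}(1-q^{n+1-2j}y),\qquad
B_j=\int_0^\infty\frac{s^j\,ds}{Q(-s)},\quad0\le j\le n.
\]
The zero set $Z$ of $Q$ lies in the arc $|\arg y|\le\pi(N+2)/L$ of $\T$. We have
$0<Q(-s)\le(1+s)^{n+2}$ for $s\ge0$, and so $B_0\ge1/L$. Multiply the identity
\[
\frac{1+q^{n+2}s}{Q(-qs)}=\frac{1+q^{-n-2}s}{Q(-s/q)}
\]
by $s^j$, where $j<n$, and integrate over $(0,\infty)$. The rays of integration can
be rotated through the angles $\pm\pi/L$ without meeting a pole, and we obtain
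\[
q^{-j-1}B_j+q^{n-j}B_{j+1}=q^{j+1}B_j+q^{j-n}B_{j+1}.
\]
Thus $[n-j]B_{j+1}=[j+1]B_j$, so $B_j=B_0/b_j$. Integration in polar coordinates
now gives
\[
(p_1*p_2)(z)=\frac1{\pi B_0}\int_\C
\frac{p_1(u)p_2(-z\bar u)}{Q(-|u|^2)}\,d^2u,
\]
where $d^2u$ is area measure. In other words,
\begin{equation}\label{eq:cycle}
|(p_1*p_2)(z)|=\frac1{2\pi B_0}\bigg|\int_\Gamma\Omega\bigg|,\qquad
\Omega=\frac{p_1(u)p_2(v)}{Q(uv/z)}\,du\wedge dv,
\end{equation}
where $\Gamma$ is the sphere $\{(u,-z\bar u):u\in\widehat\C\}$. Since
$\deg p_j\le\deg Q-2$, the form $\Omega$ is holomorphic, hence closed, in a
neighborhood of the set
\[
X=\D^2\cup(\widehat\C\setminus\overline\D)^2\cup\{(u,v)\in\T^2:uv=-z\}.
\]

\emph{Step 2: moving the cycle.} Let $\omega_1,\omega_2$ be the subordination
functions for $\rho_\lambda$ and $\rho_\mu$, and set $a_j=\omega_j(r^2z)/r$. Then
$|a_j|\le r$. By Lemma \ref{lem:critical}, $(a_1,a_2)$ is a critical point of
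\[
\Psi(u,v)=\Phi_\lambda(ru)+\Phi_\mu(rv)-\Phi_\emptyset(uv/z),
\]
and $\Psi(a_1,a_2)=\Phi_\rho(r^2z)$. Consider the automorphisms
$\gamma_j(w)=(w+a_j)/(1+\bar a_jw)$ of $\D$. They and their inverses have
derivatives bounded by $2L$ on $\overline\D$. Define $\vartheta\colon\T\to\T$ by
$\gamma_1(\zeta)\gamma_2(\vartheta(\zeta))=-z$, so that $|\vartheta'|\le4L^2$. The
formulas
\begin{equation}\label{eq:slice}
u=\gamma_1(w\zeta),\qquad v=\gamma_2(w\vartheta(\zeta)),
\end{equation}
with $0\le w\le\infty$ and $\zeta\in\T$, parametrize a sphere in $X$. Replacing
$(a_1,a_2)$ by $(\tau a_1,\tau a_2)$, $0\le\tau\le1$, deforms this sphere within
$X$ into $\Gamma$. By Stokes' theorem, we may use it in place of $\Gamma$ in
\eqref{eq:cycle}. On this sphere,
$\Omega=(\zeta\vartheta'(\zeta)-\vartheta(\zeta))\,g(w)\,dw\wedge d\zeta$, where
\[
g(w)=w\,\frac{p_1(u)p_2(v)}{Q(y)}\,\gamma_1'(w\zeta)\gamma_2'(w\vartheta(\zeta)),
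\qquad y=\frac{uv}z.
\]
It therefore suffices to prove, for each fixed $\zeta\in\T$, that
\begin{equation}\label{eq:one-dim}
\bigg|\int_0^\infty g(w)\,dw\bigg|\le L^Ce^{f_\rho(z)}.
\end{equation}
From now on $\zeta$ is fixed, and $u,v,y$ are the rational functions of
$w\in\widehat\C$ given by \eqref{eq:slice}. Their derivatives are bounded by $4L$
on $\overline\D$. The form $g(w)\,dw$ has poles only at the points of $\T$ where
$y\in Z$. Note that the path in \eqref{eq:one-dim} can be deformed separately for
each $\zeta$.

\emph{Step 3: choosing a path.} The function $U(w)=\Re\Psi(u(w),v(w))$ is
continuous on $\overline\D$ and harmonic in $\D$. It has a critical point at $0$,
where $U(0)=f_\rho(r^2z)$. Since $y$ is a Blaschke product of degree two, the
preimages of $\xi$ and $\bar\xi$ divide $\T$ into four arcs, mapped alternately
onto $J$ and $\T\setminus\overline J$. On $\T$ we have $wu'/u=|u'|$ and
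$wv'/v=|v'|$. Hence the outward radial derivative of $U$ on these arcs is
\[
|u'|\,\Re\big(T_\lambda(ru)-T_\emptyset(y)\big)
+|v'|\,\Re\big(T_\mu(rv)-T_\emptyset(y)\big).
\]
The values $T_\lambda(ru)$ and $T_\mu(rv)$ lie in the open strip $\mathcal S$, while
$T_\emptyset(y)$ lies on its boundary. The derivative is therefore positive when
$y\in J$ and negative when $y\notin\overline J$.

Let $F$ be the arc that contains $1$; recall that $y(1)=-1$. Lemma \ref{lem:path}
gives a path from $0$ to $\overline F$ on which $U\le U(0)$. Prolong it along
$\overline F$ toward $1$, if necessary, until it ends at a point $w_0$ with
$|\arg y(w_0)|\ge\pi(N+3)/L$. In the process $y$ turns through an angle at most
$3\pi/L$, and so do $u$ and $v$, since they turn in the same direction. By Lemma
\ref{lem:elementary}(1), we have $U\le U(0)+C\log L$ on the resulting path
$\beta_0$. There are no poles on the closed subarc of $F$ between $1$ and $w_0$,
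and $\dist(y(w_0),Z)\ge2/L$.

We now replace $\beta_0$ by a path of controlled length. Set $\delta=L^{-3}$ and
choose a maximal $\delta$-separated subset of $(1-\delta)\beta_0$. It has at most
$C\delta^{-2}$ elements. By connectedness, one can go from $0$ to $(1-\delta)w_0$
through distinct elements of this set, in steps of length at most $3\delta$. Let
$\beta$ be the resulting polygon, followed by the segment from $(1-\delta)w_0$ to
$w_0$. Its length is at most $L^C$, and it stays within $5\delta$ of $\beta_0$. On
the polygon we have $1-|y|\ge1-|u|\ge\delta/(2L)$, and on the last segment
$|y-y(w_0)|\le4L\delta$. Using Lemma \ref{lem:elementary}(1) again, we conclude that
\begin{equation}\label{eq:on-path}
U\le f_\rho(z)+C\log L\quad\text{and}\quad\dist(y,Z)\ge L^{-C}\quad\text{on }\beta.
\end{equation}

\emph{Step 4: the estimate.} By Cauchy's theorem, the integral in
\eqref{eq:one-dim} can be taken along $\beta$, followed by its reflection in $\T$
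from $w_0$ to $\infty$. The reflection $w\mapsto1/\bar w$ replaces $u,v,y$ by
$1/\bar u,1/\bar v,1/\bar y$. For $u,v,y\in\overline\D$ we have
\[
\max\{|p_1(u)|,|u^np_1(1/\bar u)|\}\le|E_\lambda(u)|,\qquad
|y^{n+2}Q(1/\bar y)|=|Q(y)|,
\]
and similarly for $p_2$. Moreover,
$|\gamma_j'(1/\bar w)|=|\gamma_j'(w)||w|^2/|\gamma_j(w)|^2$. It follows that
\[
\max\bigg\{|g(w)|,\frac{|g(1/\bar w)|}{|w|^2}\bigg\}
\le4L^2\,\frac{|E_\lambda(u)E_\mu(v)|}{|Q(y)|},\qquad0<|w|\le1.
\]
Apply Lemma \ref{lem:elementary} to $E_\lambda$, $E_\mu$, and $Q$. The indicator
function associated with $Q$ differs from $\rho_\emptyset$ on a set of $m$-measure
$3$, so its potential differs from $f_\emptyset$ by at most $C\log L$ on
$\overline\D$. The right-hand side above is therefore at most
$L^Ce^{U(w)}/\dist(y,Z)$. Now \eqref{eq:one-dim} follows from \eqref{eq:on-path}
and the bound on the length of $\beta$.
\end{proof}

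\section{Second moments and the rigidity of the quantum product}\label{sec:main}

We first convert Proposition \ref{prop:saddle} into an estimate for the random
diagram $\nu$.

\begin{lem}\label{lem:moment}
Suppose that $N\ge10$ and $L-N\ge10$. Let $\nu$ have the law \eqref{eq:law}, and
set $\rho=\rho_\lambda\circledast\rho_\mu$. Then
\[
\E|E_\nu(z)|^2\le L^Ce^{2f_\rho(z)},\qquad z\in\T.
\]
\end{lem}

\begin{proof}
For $z\in\T$ we have $E_\nu(z)^2=(-z)^Nq^{2|\nu|}|E_\nu(z)|^2$. The number
$q^{2|\nu|}$ is not random, because $|\nu|\equiv|\lambda|+|\mu|$ modulo $L$. Thus
$\E|E_\nu(z)|^2=|\E E_\nu(z)^2|$.

For $0\le j,k\le n=N+1$, let $A_{jk}=e_{j-1}e_k-e_je_{k-1}$, where
$e_{-1}=e_{n}=0$. Then
\[
(w-z)E_\nu(z)E_\nu(w)=\sum_{j,k}A_{jk}(x_\nu)(-z)^j(-w)^k.
\]
Applying $\frac12(w\partial_w-z\partial_z)$ at $w=z$, we obtain
\begin{equation}\label{eq:square}
zE_\nu(z)^2=\frac12\sum_{j,k}(k-j)A_{jk}(x_\nu)(-z)^{j+k}.
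\end{equation}
The array $A_{jk}$ is antisymmetric. For $j>k$, the dual Jacobi--Trudi formula
shows that $A_{jk}$ is the Schur polynomial of the diagram with columns of lengths
$j-1$ and $k$. The $q$-binomial theorem gives
$e_{j-1}(x_\emptyset)=b_j[j]/[n]$ and $e_j(x_\emptyset)=b_j[n-j]/[n]$. Since
$[j][n-k]-[k][n-j]=[n][j-k]$, we have $A_{jk}(x_\emptyset)=b_jb_k[j-k]/[n]$. Lemma
\ref{lem:product} therefore yields
\begin{equation}\label{eq:mean}
\E A_{jk}(x_\nu)=\frac{[n]}{[j-k]}\,
\frac{A_{jk}(x_\lambda)A_{jk}(x_\mu)}{b_jb_k},\qquad j\ne k.
\end{equation}

The variables $j$ and $k$ can be separated by the classical formula
\[
\frac l{[l]}=\frac{L^2\sin(\pi/L)}{4\pi}
\int_{-\infty}^\infty\frac{e^{ls}\,ds}{\cosh^2(Ls/2)},\qquad0<|l|<L.
\]
Substitute \eqref{eq:mean} into the expectation of \eqref{eq:square} and use this
formula with $l=j-k$. The diagonal terms can be restored, since $A_{jj}=0$.
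Expanding $A_{jk}(x_\lambda)A_{jk}(x_\mu)$, we find that $\E|E_\nu(z)|^2$ is at most
$L^C$ times a sum of four integrals of the form
\[
\int_{-\infty}^\infty
\frac{|(p_1*p_2)(e^sz)|\,|(p_3*p_4)(e^{-s}z)|}{\cosh^2(Ls/2)}\,ds,
\]
where $p_1,p_3\in\{E_\lambda,-zE_\lambda\}$ and $p_2,p_4\in\{E_\mu,-zE_\mu\}$. By
Proposition \ref{prop:saddle},
\begin{equation}\label{eq:radial}
\E|E_\nu(z)|^2\le L^C\int_{-\infty}^\infty
\exp\big(|s|-L|s|+f_\rho(e^sz)+f_\rho(e^{-s}z)\big)\,ds.
\end{equation}

Finally,
\[
f_\rho(e^sz)+f_\rho(e^{-s}z)-2f_\rho(z)
=\int\log\bigg(1+\frac{4\sinh^2(s/2)}{|1-zx|^2}\bigg)\rho(x)\,dm(x).
\]
With $\rho$ replaced by $1$, this integral equals $L|s|$, by Jensen's formula. The
logarithm is at least $\log\cosh^2(s/2)$, and $1-\rho$ is nonnegative with integral
$L-N$. Hence the displayed quantity is at most $L|s|-(L-N)\log\cosh^2(s/2)$. The
integral in \eqref{eq:radial} is therefore at most
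\[
e^{2f_\rho(z)}\int_{-\infty}^\infty\frac{e^{|s|}\,ds}{\cosh^{20}(s/2)}
\le Ce^{2f_\rho(z)}.\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $1\le N<L$, let
$\lambda$ and $\mu$ be partitions in the $N\times(L-N)$ rectangle, and let $\nu$
have the law \eqref{eq:law}. Let $\rho$ be the density whose transition measure is
$\kappa_\lambda\boxtimes\kappa_\mu$. For every $t\ge0$, the following estimates hold
with probability at least $1-e^{-t}$:
\begin{enumerate}
\item $|T_\nu(z)-T_\rho(z)|\le C(\log L+t)/(1-|z|)$ for every $z\in\D$.
\item $|Y_\nu(x)-Y_\rho(x)|\le C(\log L+t)\log L$ for every $x\in\mathbb R$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that $L\to\infty$, that $N/L$ has a limit in $(0,1)$, and that
$\rho_\lambda,\rho_\mu$ have weak* limits $\rho_1,\rho_2$. Then the functions $\eta$
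converge locally uniformly, and the theorem shows that $\rho_\nu$ converges weak*,
in probability, to $\rho_1\circledast\rho_2$. This is the law of large numbers for
quantum products. Also, $|\nu|=\frac12\int(Y_\nu(x)-|x|)\,dx$. Part (2) therefore
determines the degree of the rational curves counted by a typical term to within
$O(\log^2L)$.
\end{rem}

\begin{proof}
If $\min\{N,L-N\}<10$, then $\int|\rho_\nu-\rho|\,dm\le18$ and both estimates are
immediate. We may thus assume that Lemma \ref{lem:moment} applies, and that it
also applies to the transposed diagrams. Set $D=\Phi_\nu-\Phi_\rho$. This function
is continuous on $\overline\D$, analytic in $\D$, and zero at the origin.

The $L$ solutions of $z^L=(-1)^N$ are at distance at least $2/L$ from the zeros of
$E_\nu$. At each of these points, Lemmas \ref{lem:elementary}(2) and
\ref{lem:moment} give $\E e^{2\Re D(z)}\le L^C$. Every point of $\T$ is within
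$\pi/L$ of one of them. By Lemma \ref{lem:elementary}(1) and the maximum principle,
\[
\E\exp\big(2\max_{\overline\D}\Re D\big)\le L^C.
\]
Now apply this inequality to $\lambda'$, $\mu'$, and $\nu'$. By
\eqref{eq:transpose} and Lemma \ref{lem:critical}(2), the function $D$ is then
replaced by $-\overline{D(-\bar z)}$. Thus the inequality holds for $-D$ as well.
Setting $M=\max_{\overline\D}|\Re D|$, we obtain $\E e^{2M}\le L^C$, and therefore
\[
\PP\{M>C\log L+t\}\le e^{-t}.
\]

The rest of the argument is deterministic. The Cauchy estimate in terms of the real
part gives $|D'(z)|\le2M/(1-|z|)$, which proves (1). Integrating along radii, we get
$|D|\le2M\log L$ on the disk of radius $r$. By Lemma \ref{lem:elementary}(1),
$|D|\le(2M+C)\log L$ on $\T$. Let $I\subset\T$ be the counterclockwise arc from $a$
to $b$. For $x\in\T\setminus\{a,b\}$,
\[
\arg(1-\bar bx)-\arg(1-\bar ax)=\pi1_I(x)-\pi m(I)/L.
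\]
Since $\rho_\nu-\rho$ has integral zero, it follows that
\[
\pi\int_I(\rho_\nu-\rho)\,dm=\Im D(\bar b)-\Im D(\bar a).
\]
Each difference $Y_\nu(x)-Y_\rho(x)$ is either zero or $-2$ times an integral of
this form, and (2) follows.
\end{proof}

\begin{rem}
The results of \cite{bbh} now become statements about limit shapes. Suppose that
neither $\kappa_{\rho_1}$ nor $\kappa_{\rho_2}$ is a point mass, and let
$\rho=\rho_1\circledast\rho_2$. By \cite[Theorem 2.2]{bbh}, $\eta_\rho$ is continuous
on $\overline\D$. By the proof of \cite[Theorem 3.2]{bbh}, it takes the value
$\bar\xi$ only finitely many times. The same is true of the value $\xi$, as one sees
by interchanging $\xi$ and $\bar\xi$ in the definition of the transition measure.
Since $\Re T_\emptyset$ is continuous on $\overline\D\setminus\{\xi,\bar\xi\}$, the
profile $Y_\rho$ is continuously differentiable outside a finite set.

The additional factor $\log L$ in Theorem \ref{thm:main}(2) comes from the passage
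from $\Re D$ to $\Im D$. We expect that it can be removed, but our argument does not
show this.
\end{rem}

\section{An application}\label{sec:appl}

We now consider the ordinary Littlewood--Richardson coefficients
$c_{\lambda\mu}^\nu$ of two arbitrary partitions. They give rise to two classical
random partitions $\nu$. To each we attach a size parameter $R$.
\begin{enumerate}
\item[(U)] Suppose that $\lambda$ and $\mu$ have at most $N$ rows, where $N\ge1$. Set
\[
\PP(\nu)=c_{\lambda\mu}^\nu\frac{s_\nu(1^N)}{s_\lambda(1^N)s_\mu(1^N)},\qquad
R=N+\lambda_1+\mu_1+1.
\]
\item[(S)] Let $H_\lambda$ denote the product of the hook lengths of $\lambda$. Set
\[
\PP(\nu)=c_{\lambda\mu}^\nu\frac{H_\lambda H_\mu}{H_\nu},\qquad
R=|\lambda|+|\mu|+2.
\]
\end{enumerate}
These are the relative dimensions of the isotypic components of a tensor product
for $U(N)$, and of an outer product for symmetric groups.

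Let $k\lambda$ be obtained from $\lambda$ by replacing each box with a $k\times k$
square. Let $\nu_k$ be the random partition associated with $k\lambda$ and $k\mu$,
with $kN$ in place of $N$ in case (U). We use the known law of large numbers: as
$k\to\infty$, the functions
\[
W_k(x)=k^{-1}Y_{\nu_k}(kx)
\]
converge uniformly, in probability, to a nonrandom function $Y$.

In case (S) this is due to Biane \cite{bi98}. The function $Y$ is characterized by
$\mathsf k_Y=\mathsf k_{Y_\lambda}\boxplus\mathsf k_{Y_\mu}$, where Kerov's measure
$\mathsf k_Y$ is defined by
\[
\int\frac{d\mathsf k_Y(x)}{z-x}
=\frac1z\exp\int\frac{(Y(x)-|x|)'}{2(x-z)}\,dx,\qquad\Im z>0.
\]
In case (U) it is due to Bufetov and Gorin \cite{bg15}. Their quantized free
convolution characterizes $Y$ by
$\mathsf m_Y\boxplus\mathsf m_{Y_\emptyset}=\mathsf m_{Y_\lambda}\boxplus\mathsf m_{Y_\mu}$,
where $\mathsf m_Y$ is the probability measure on $[-N,\infty)$ with density
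$(1-Y')/(2N)$. We show that $Y$ already describes $\nu$ itself, without any
dilation.

\begin{thm}\label{thm:classical}
There is an absolute constant $C$ such that, in both cases \textup{(U)} and
\textup{(S)}, for all partitions $\lambda,\mu$ and all $t\ge0$,
\[
\PP\big\{\|Y_\nu-Y\|_\infty>C(\log R+t)\log R\big\}\le e^{-t}.
\]
\end{thm}

For example, if $\lambda$ and $\mu$ have $\ell$ boxes in all, and $O(\sqrt\ell)$ rows
and columns, the rescaled shape in case (S) is within $O(\ell^{-1/2}\log^2\ell)$ of
the free convolution. For highest weights of order $N$, the rescaled error in case
(U) is $O(N^{-1}\log^2N)$.

\begin{proof}
Given an integer $K\ge R^2$, place $\lambda$ and $\mu$ in the rectangle with
parameters $(N,L)=(N,K)$ in case (U), and $(N,L)=(K,2K)$ in case (S). Let $Y^K$ be the
profile of $\rho_\lambda\circledast\rho_\mu$ for these parameters. If we pass to
$k\lambda$, $k\mu$, and $(kN,kL)$, the densities and the operation $\circledast$ do
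not change, so the profile becomes $kY^K(x/k)$.

Suppose that $K\ge kR^2$. The rectangle with parameters $(kN,kL)$ contains every
possible value of $\nu_k$, and the quantum and ordinary coefficients for $k\lambda$
and $k\mu$ coincide. Every partition $\sigma$ involved has at most $k^2R^2$ boxes. Its
hook lengths and the absolute values of its contents are at most $kR$, and so are
the numbers $kN+\ct(\square)$ in case (U). In \eqref{eq:hook}, use
$\sin\theta=\theta e^{O(\theta^2)}$ for $0<\theta\le\pi/2$ and, in case (S),
$\cos\theta=e^{O(\theta^2)}$ for $|\theta|\le\pi/4$. The errors in the exponent add
up to $O(k^2R^4/K^2)=O(1)$. Thus $d_\sigma$ is, within an absolute factor, equal to
\[
s_\sigma(1^{kN})\quad\text{in case (U)},\qquad
(2kK/\pi)^{|\sigma|}/H_\sigma\quad\text{in case (S)}.
\]
It follows that the law of $\nu_k$ is at most an absolute constant times the law
\eqref{eq:law} for the dilated data. Theorem \ref{thm:main}, with $t$ increased by a
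constant, gives
\begin{equation}\label{eq:dilated}
\PP\big\{\|W_k-Y^K\|_\infty>Ck^{-1}(\log K+t)\log K\big\}\le e^{-t},
\qquad K\ge kR^2.
\end{equation}

Set $k_j=R^{2^{j+1}}$ and $K_j=k_j^2$ for $j\ge0$, so that $K_j\ge k_jR^2$. Apply
\eqref{eq:dilated} with $k=k_j$ and $t=1$, first for $K=K_j$ and then for
$K=K_{j+1}$. The two exceptional events have total probability less than one, and
therefore
\[
\|Y^{K_j}-Y^{K_{j+1}}\|_\infty\le Ck_j^{-1}\log^2k_j.
\]
The sum of these bounds over $j$ is at most an absolute constant. Moreover,
\eqref{eq:dilated} shows that $\|W_{k_j}-Y^{K_j}\|_\infty\to0$ in probability, so
$Y^{K_j}\to Y$ uniformly. Hence $\|Y^{K_0}-Y\|_\infty\le C$. The theorem now follows
from \eqref{eq:dilated} with $k=1$ and $K=K_0=R^4$.
\end{proof}

\end{document}
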